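\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Par}[subsection]{}

\newcommand{\V}{\mathscr{V}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Alg}[1]{#1\textnormal{-Alg}}
\newcommand{\Mod}[1]{#1\textnormal{-Mod}}

\begin{document}

\title{\large\textbf{A short proof of the commutant theorem for convex spaces\\
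in cartesian closed categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright characterized the functional distribution monads for modules,
affine spaces, and convex spaces in a cartesian closed category $\V$ by computing
commutants of enriched algebraic theories. His main theorem says that, for a
suitable preordered ring $R$ in $\V$, each of the theories of left $R$-convex
spaces and pointed right $R_+$-modules is the commutant of the other. We give a
short, self-contained proof, which rests on writing one point of $R_+^n$ as a
convex combination in two ways. It uses neither the earlier set-based theorem nor
enriched monadicity. The same argument covers affine spaces over a ring, and it
works under weaker hypotheses that require neither an inverse of $2$ nor
boundedness of the elements of $R$.
\end{abstract}

\section{Introduction}

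Probability measures have long been studied by means of monads
\cite{Swi,Giry}, and distributions by means of double dualization in a closed
category \cite{Kock:Dist}. Lucyshyn-Wright \cite{FD} brought these subjects under
one construction, using an enriched form \cite{Cmt} of Wraith's notion of
\textit{commutant} \cite{Wra}. If $S$ is an algebra for a theory $\T$ enriched in
$\V$, then the homomorphisms $S^n\to S$ are the operations of a second theory, the
commutant $\T^\perp$. For suitable $\T$ and $S$, the \textit{functional
distribution monad} is
\[ D(V)=\Alg{\T^\perp}([V,S],S). \]
To identify this monad one has to compute $\T^\perp$. For cartesian closed $\V$,
this is done in \cite{FD} for modules over a rig, for affine spaces over a ring,
and for convex spaces over a preordered ring. The last computation
\cite[Theorem~10.6]{FD} is the main one, and it is the one that leads to Radon
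probability measures:
\begin{quote}\itshape
Suppose that $R$ is a preordered ring in $\V$ for which $R_+\hookrightarrow R$ is
a strong monomorphism, and that $\V(G,R)$ is a firmly archimedean preordered
$\ZZ[\frac12]$-algebra for every $G$ in some generating class. Then, with respect
to $R_+$, each of the theories of left $R$-convex spaces and pointed right
$R_+$-modules is the commutant of the other.
\end{quote}

The proof in \cite{FD} has three layers. The theories are first constructed by
means of tensor products of algebras, enriched monadicity, coslices, and flat
colimits \cite[\S3.4, \S6]{FD}. The case $\V=\Set$ is then imported from
\cite[\S10]{Cvx}, where it is reached through a study of extensions of affine
maps; there $2$ may be replaced by any integer $d>1$. Finally that case is
transferred to $\V$ by an analysis of parametrized affine maps
\cite[10.4]{FD}. The theorem has since been used in \cite{BAlg,Dual}, and we know
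of no other proof.

Our proof comes down to one equation. Given $x\in R_+^n$, choose a cancellable
scalar $c\geq0$ so small that both sides of
\[ c\,x+(1-c)\,0\;=\;\sum_i (cx_i)\,e_i+\Bigl(1-\sum_i cx_i\Bigr)\,0 \]
are convex combinations. Apply a map $f$ that preserves convex combinations, and
cancel $c$. The result is $f(x)=f(0)+\sum_i x_i(f(e_i)-f(0))$, in all dimensions
at once. There is no need to extend $f$, to prove additivity, or to argue by
induction. Read at the generators, this formula gives an explicit inverse to the
comparison morphism in $\V$. The theories themselves we simply write down.

All that the argument asks of $\V(G,R)$ is a supply of such scalars $c$ and a weak
archimedean property, so our Theorem \ref{thm:main} is more general than the
statement above. Taking $c=2^{-k}$ gives that statement. Taking $c=1$ gives the
theorem on affine spaces over a ring \cite[10.5]{FD}, which previously needed a
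separate set-based result. Taking $c=(1+\sum_i x_i)^{-1}$ handles rings of
unbounded functions, so that the Cahiers topos can be treated directly on its
defining site.

Several ingredients are not new. The coefficients $f(0)$ and $f(e_i)-f(0)$, the
use of an archimedean condition to make them positive, and the use of a strong
monomorphism to pass from generators to $\V$ come from \cite{Cvx,FD}. Rescaling
into a bounded part of a cone is a classical device in the theory of ordered real
vector spaces; compare \cite{GuPu}. Our use of generalized elements follows
\cite[Part~II]{Kock:SDG}. What we add is the observation that a single rescaling
suffices, over any of these rings, together with the direct proof in $\V$ that
results.

In \S\ref{sec:bg} we fix notation and recall the definitions. In
\S\ref{sec:mod} we describe the theories and compute those commutants that involve
no order. In \S\ref{sec:cvx} we prove the main theorem and deduce the
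characterizations of functional distribution monads, and in \S\ref{sec:exa} we
give examples. No result of \cite{FD} or \cite{Cvx} is assumed in our proofs.

\section{Background and notation}\label{sec:bg}

As in \cite[\S\S7--10]{FD}, the category $\V$ is locally small and cartesian
closed, and it has equalizers, countable colimits, and countable intersections of
strong subobjects. We write $[X,Y]$ for its internal hom. Rigs (semirings) and
rings are unital and need not be commutative.

\begin{Par}[\textbf{Generalized elements}]\label{par:elts}
We write $X(U)=\V(U,X)$ and call its members \textbf{elements of $X$ at stage
$U$}. By the Yoneda lemma, a morphism $X\to Y$ amounts to a family of maps
$X(U)\to Y(U)$ natural in $U$. Likewise a rig or module structure on $X$ amounts
to such a structure on each $X(U)$, natural in $U$. An element $f\in[X,Y](U)$
\textbf{acts} as a map $X(U)\to Y(U)$, by $f(x)=\mathrm{Ev}\circ(f,x)$. By
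transposition, two morphisms $g,g':Z\to[X,Y]$ are equal if
$g(z)(x)=g'(z)(x)$ for all elements $z$ of $Z$ and $x$ of $X$ at a common stage.
\end{Par}

\begin{Par}[\textbf{Generators and strong monomorphisms}]\label{par:gen}
A class of objects $\sG$ is \textbf{generating} if parallel morphisms are equal
whenever they agree on all elements at stages in $\sG$. A monomorphism
$m:Y'\to Y$ is \textbf{strong} if every commutative square $ge=mh$ with $e$ an
epimorphism has a diagonal. For such $\sG$ and $m$, \textit{a morphism $g:X\to Y$
factors through $m$ provided that it sends $X(G)$ into $Y'(G)$ for all
$G\in\sG$}. Indeed, let $e:X'\to X$ be the pullback of $m$ along $g$. Every
morphism $G\to X$ with $G\in\sG$ factors through $e$. Hence $e$ is an epimorphism,
and the diagonal of the pullback square is the required factorization.
\end{Par}

\begin{Par}[\textbf{Theories and algebras}]\label{par:th}
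A \textbf{(discretely finitary) theory} \cite{BoDay,Enr} is a $\V$-category $\T$
with objects $n\in\NN$, each presented as a conical $n$-th power of $1$ (by the
identity when $n=1$). Since $\T(n,m)\cong\T(n,1)^m$, this amounts to a
\textit{clone} in $\V$: objects $\T_n=\T(n,1)$ of operations, with projections
$\pi_i:1\to\T_n$ and substitution morphisms $\T_k\times\T_n^k\to\T_n$, such that
\[ \pi_i(r)=r_i,\qquad
   t(s_1,\dots,s_k)(r)=t(s_1(r),\dots,s_k(r)),\qquad
   t(\pi_1,\dots,\pi_k)=t. \]
A (normal) \textbf{$\T$-algebra} is an object $A$ with actions
$\T_n\times A^n\to A$ satisfying the first two laws for tuples $r$ in $A$.
Equivalently, it is a morphism from $\T$ to the \textbf{full theory} $\V_A$, whose
object of $n$-ary operations is $[A^n,A]$. We then call $\T$ a theory
\textbf{over} $\V_A$. The objects $A^n$ and $[V,A]$ are algebras under the
pointwise operations.

At each stage $U$ we have an ordinary clone $\T(U)$ with an algebra $A(U)$. The
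hom-object $\Alg{\T}(A,B)$ is the intersection of the equalizers of the pairs
$[A,B]\rightrightarrows[\T_k\times A^k,B]$ that express the equations
$f(t(x_1,\dots,x_k))=t(f(x_1),\dots,f(x_k))$; see \cite[\S4]{Cmt}. In terms of
elements, this says:
\begin{equation}\label{eq:hom}
\begin{minipage}{4.9in}\itshape
$g:Z\to[A,B]$ factors through $\Alg{\T}(A,B)$ if and only if, for all $U$ and all
$z\in Z(U)$, the element $g(z)$ acts as a $\T(U)$-homomorphism $A(U)\to B(U)$.
\end{minipage}
\end{equation}
\end{Par}

\begin{Par}[\textbf{Commutants}]\label{par:cmt}
The \textbf{commutant} of a theory $\T$ over $\V_A$ is the subtheory $\T^\perp$ of
$\V_A$ with $\T^\perp_n=\Alg{\T}(A^n,A)$. Let $\sP$ be a second theory over
$\V_A$. Operations $t\in\T_k(U)$ and $p\in\sP_n(U)$ \textbf{commute} if
\[ t\bigl(p(x_{1\bullet}),\dots,p(x_{k\bullet})\bigr)
  =p\bigl(t(x_{\bullet1}),\dots,t(x_{\bullet n})\bigr) \]
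for every $k\times n$ matrix $x$ over $A(U)$. By \eqref{eq:hom}, the morphism
$\sP\to\V_A$ factors through $\T^\perp$ exactly when all such pairs commute, at
all stages. We say that $\sP$ \textbf{is the commutant} of $\T$ if the resulting
\textbf{comparison} $\sP\to\T^\perp$ is invertible, that is, if each morphism
$\sP_n\to\T^\perp_n$ is.
\end{Par}

\begin{Par}[\textbf{Functional distribution monads}]\label{par:fd}
A theory $\T$ over $\V_A$ is \textbf{saturated} if it is the commutant of
$\T^\perp$. Every commutant is saturated: commutation is symmetric and
$(-)^\perp$ reverses morphisms over $\V_A$, so
$\sP^\perp\leq\sP^{\perp\perp\perp}\leq\sP^\perp$. A subtheory $\T$ of $\V_A$ is
\textbf{commutative} precisely when $\T\leq\T^\perp$ \cite[\S8]{Cmt}. If $\T$ is
saturated and commutative, then $(\V,\T,A)$ is called a \textbf{finitary
functional-analytic context}. Its \textbf{functional distribution monad} is the
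$\V$-monad $D(V)=\Alg{\T^\perp}([V,A],A)$ induced by the adjunction
$[-,A]\dashv\Alg{\T^\perp}(-,A)$ \cite[4.1, 4.5]{FD}.
\end{Par}

\section{Modules, affine spaces, and their commutation}\label{sec:mod}

Let $S$ be a rig in $\V$. A \textbf{pointed} right $S$-module is a right
$S$-module $M$ in $\V$ with an element $*:1\to M$. The object of homomorphisms
between two of these is the subobject of $[M,N]$ defined by the equations
$f(0)=0$, $f(x+y)=f(x)+f(y)$, $f(xs)=f(x)s$, and $f(*)=*$. For unpointed modules
the last equation is omitted.

\begin{Par}[\textbf{The four theories}]\label{par:four}
We use the following theories, named as in \cite[6.4.6, 8.4, 9.2]{FD}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Theory & $n$-ary operations & Value at $(x_1,\dots,x_n)$ & Algebras\\
\hline\hline
$\Mat_S$ & $a\in S^n$ & $\sum_i a_ix_i$ & left modules\\
\hline
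$\Mat_S^\aff$ & $a\in S^n$, $\sum_i a_i=1$ & $\sum_i a_ix_i$ & left affine spaces\\
\hline
$\Mat_{S^\op}$ & $u\in S^n$ & $\sum_i x_iu_i$ & right modules\\
\hline
$\Mat^*_{S^\op}$ & $(u_0,\dots,u_n)\in S^{1+n}$ & ${*}\,u_0+\sum_i x_iu_i$
 & pointed right modules\\
\hline
\end{tabular}
\end{center}
Sums run over $1\leq i\leq n$. The projections are the standard basis vectors
$e_1,\dots,e_n$. Substitution is given by the third column, computed in $S^n$ or,
in the last row, in $S^{1+n}$ with $*=e_0$. The vectors with sum $1$ form a
subobject of $S^n$ (an equalizer), and they include the projections and are closed
under substitution. Thus $\Mat^\aff_S$ is a subtheory of $\Mat_S$, and its algebras
are by definition the \textbf{left $S$-affine spaces}. The other rows are justified
as follows.
\end{Par}

\begin{Prop}\label{prop:algs}
The first, third, and fourth rows define theories whose algebras and hom-objects
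are those of left modules, right modules, and pointed right modules, respectively.
\end{Prop}
\begin{proof}
Consider the fourth row. At each stage $U$, the module $S(U)^{1+n}$ pointed by
$e_0$ is the free pointed right $S(U)$-module on $e_1,\dots,e_n$. So
$\Mat^*_{S^\op}(U)$ is the ordinary clone of the variety of pointed right
$S(U)$-modules, and it has the same algebras and homomorphisms as that variety.
The translation is given in one direction by the table. In the other, $0$ and $*$
are the nullary operations $(0)$ and $(1)$, while $xs=(0,s)(x)$ and
$x+y=(0,1,1)(x,y)$. All these formulas are natural in $U$, so the claim follows
from \ref{par:elts} and \eqref{eq:hom}. For the third row omit $e_0$, and for the
first replace $S$ by $S^\op$ as well.
\end{proof}

Since $S$ is a left module and a right module pointed by $1$, all four theories
lie over $\V_S$. We can now reprove \cite[7.2, 9.3]{FD}.

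\begin{Thm}\label{thm:lin}
Over $\V_S$, each of $\Mat_S$ and $\Mat_{S^\op}$ is the commutant of the other, and
$\Mat_S^\aff$ is the commutant of $\Mat^*_{S^\op}$.
\end{Thm}
\begin{proof}
The identity
\begin{equation}\label{eq:commute}
\sum_j a_j\Bigl(u_0+\sum_i x_{ji}u_i\Bigr)
=\Bigl(\sum_j a_j\Bigr)u_0+\sum_i\Bigl(\sum_j a_jx_{ji}\Bigr)u_i
\end{equation}
shows that $a$ commutes with $u$ if $u_0=0$ or if $\sum_j a_j=1$. So we have
comparisons $\Mat_S\to(\Mat_{S^\op})^\perp$ and
$\Mat_S^\aff\to(\Mat^*_{S^\op})^\perp$. The first has inverse
$f\mapsto(f(e_1),\dots,f(e_n))$, because $a(e_i)=a_i$ and because a right linear
$f$ satisfies
\[ f(x)=f\Bigl(\sum_i e_ix_i\Bigr)=\sum_i f(e_i)x_i \]
at every stage. If $f$ also preserves the point, then
$\sum_i f(e_i)=f(1,\dots,1)=1$, so the same formula inverts the second comparison.
Replacing $S$ by $S^\op$ gives the remaining claim.
\end{proof}

\section{The commutant theorem for convex spaces}\label{sec:cvx}

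\begin{Par}[\textbf{Preordered rings}]\label{par:pre}
A \textbf{preordered ring} in $\V$ is a ring $R$ with a subrig
$R_+\hookrightarrow R$. It is \textbf{strong} if this monomorphism is strong. Each
$R(U)$ is then a preordered ring in $\Set$, with $r\leq s$ if and only if
$s-r\in R_+(U)$. The operations of $\Mat^\aff_{R_+}$ are called \textbf{convex
combinations}, and its algebras are the \textbf{left $R$-convex spaces}.

A preordered ring $R$ in $\Set$ is \textbf{archimedean} if $r\leq0$ whenever the
multiples $mr$ $(m\in\NN)$ have an upper bound. It is \textbf{firmly archimedean}
if, in addition, each $s\in R_+$ satisfies $s\leq m$ for some $m\in\NN$. For an
integer $d>1$, it is a \textbf{preordered $\ZZ[\frac1d]$-algebra} if $d$ has an
inverse in $R_+$.
\end{Par}

\begin{Def}\label{def:adm}
We call a preordered ring $R$ in $\Set$ \textbf{admissible} if
\begin{enumerate}
\item[(a)] for each $s\in R_+$ there is some $c\in R_+$ such that $c(1+s)\leq1$
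and such that $cr=0$ implies $r=0$ for all $r\in R$;
\item[(b)] whenever $p,q\in R$ satisfy $p+sq\geq0$ for all $s\in R_+$, we have
$q\geq0$.
\end{enumerate}
\end{Def}

Condition (b) is essentially the archimedean-type condition used in
\cite[\S10]{Cvx}.

\begin{Lem}\label{lem:adm}
A preordered ring $R$ in $\Set$ is admissible in each of the following cases:
\begin{enumerate}
\item $R$ is a firmly archimedean preordered $\ZZ[\frac1d]$-algebra for some $d>1$;
\item $R_+=R$;
\item $R$ is archimedean, and $1+s$ has an inverse in $R_+$ for each $s\in R_+$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (a), take $c=d^{-k}$ with $1+s\leq d^k$ in the first case, $c=1$ in the
second, and $c=(1+s)^{-1}$ in the third. In all three cases $R$ is archimedean,
and this gives (b), since the hypothesis of (b) implies $m(-q)\leq p$ for all
$m\in\NN$.
\end{proof}

\begin{Lem}\label{lem:key}
Let $R$ be an admissible preordered ring in $\Set$, and let $f:R_+^n\to R_+$
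preserve convex combinations. Put $u_0=f(0)$ and $u_i=f(e_i)-f(0)$. Then
$u_0,\dots,u_n\in R_+$, and $f(x)=u_0+\sum_i x_iu_i$ for all $x\in R_+^n$.
\end{Lem}
\begin{proof}
Given $x$, put $s=\sum_i x_i$ and choose $c$ as in (a). Since $c+cs\leq1$, both
$1-c$ and $1-cs$ lie in $R_+$. Hence both sides of
\[ c\,x+(1-c)\,0=\sum_i(cx_i)\,e_i+(1-cs)\,0 \]
are convex combinations in $R_+^n$. Applying $f$ gives
\[ cf(x)+(1-c)u_0=\sum_i cx_if(e_i)+(1-cs)u_0=u_0+c\sum_i x_iu_i. \]
Thus $c\bigl(f(x)-u_0-\sum_i x_iu_i\bigr)=0$, and we cancel $c$. In particular, for
$1\leq i\leq n$ we have $u_0+tu_i=f(te_i)\geq0$ for all $t\in R_+$, so $u_i\geq0$
by (b). Finally $u_0=f(0)\geq0$.
\end{proof}

\begin{Thm}\label{thm:main}
Suppose that $R$ is a strong preordered ring in $\V$ and that $R(G)$ is admissible
for every $G$ in some generating class $\sG$. Then, over $\V_{R_+}$, each of
$\Mat^\aff_{R_+}$ and $\Mat^*_{R_+^\op}$ is the commutant of the other.
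\end{Thm}
\begin{proof}
One direction is contained in \ref{thm:lin}. For the other, fix $n$ and let
$H=(\Mat^\aff_{R_+})^\perp_n\hookrightarrow[R_+^n,R_+]$. By \eqref{eq:commute} we
have a comparison
\[ \Phi:R_+^{1+n}\to H,\qquad \Phi(u)(x)=u_0+\sum_i x_iu_i, \]
which we must invert. Define morphisms $\rho_0,\dots,\rho_n:H\to R$ by
\[ \rho_0(f)=f(0),\qquad \rho_i(f)=f(e_i)-f(0)\quad(1\leq i\leq n). \]
Let $G\in\sG$ and $f\in H(G)$. By \eqref{eq:hom}, $f$ acts as a map
$R_+(G)^n\to R_+(G)$ that preserves convex combinations. So \ref{lem:key} gives
\[ \rho_0(f),\dots,\rho_n(f)\in R_+(G)
   \quad\text{and}\quad
   f(x)=\rho_0(f)+\sum_i x_i\rho_i(f)\ \text{ for all }x\in R_+(G)^n. \]
By the first statement and \ref{par:gen}, each $\rho_i$ factors through $R_+$, and
we obtain a morphism $\rho:H\to R_+^{1+n}$. By the second, the two morphisms
$H\times R_+^n\to R_+$ that send $(f,x)$ to $f(x)$ and to $\Phi(\rho(f))(x)$ agree
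at all stages in $\sG$. They are therefore equal, so $\Phi\rho=1$. Lastly
$\rho\Phi=1$, since $\Phi(u)(0)=u_0$ and $\Phi(u)(e_i)=u_0+u_i$.
\end{proof}

In particular, we obtain Theorems 10.6 and 10.5 of \cite{FD}:

\begin{Cor}\label{cor:main}
The conclusion of \ref{thm:main} holds in each of the following cases:
\begin{enumerate}
\item $R$ is a strong preordered ring in $\V$, and $\V(G,R)$ is a firmly
archimedean preordered $\ZZ[\frac12]$-algebra for every $G$ in some generating
class;
\item $R$ is any ring in $\V$, and $R_+=R$.
\end{enumerate}
\end{Cor}
\begin{proof}
Apply \ref{lem:adm}(1) and \ref{lem:adm}(2). In the second case, note that
identities are strong monomorphisms and that the class of all objects is
generating.
\end{proof}

The characterizations of functional distribution monads
\cite[7.5, 10.7]{FD} follow. For commutative $S$ we write $\Mod{S}$ and
$\Mod{S}^*$ for the $\V$-categories of modules and of pointed modules.

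\begin{Cor}\label{cor:monads}
Let $S$ be a commutative rig in $\V$. Then $(\V,\Mat_S,S)$ and
$(\V,\Mat^\aff_S,S)$ are finitary functional-analytic contexts. The functional
distribution monad of the first is given by
\[ D(V)=\Mod{S}([V,S],S). \]
If $S=R_+$ with $R$ as in \ref{thm:main}, and in particular in both cases of
\ref{cor:main}, then that of the second is given by
\[ D(V)=\Mod{S}^*([V,S],S), \]
where $[V,S]$ is pointed by the constant function $1$.
\end{Cor}
\begin{proof}
Both theories are commutants by \ref{thm:lin}, so they are saturated subtheories
of $\V_S$. As $S$ is commutative, \eqref{eq:commute} with $u_0=0$ shows that any
two operations of $\Mat_S$ commute, so both theories are commutative. Their
commutants are given by \ref{thm:lin} and \ref{thm:main}. An isomorphism of
theories over $\V_S$ identifies their $\V$-categories of algebras and their
algebra structures on $S$, hence also the monads of \ref{par:fd}. Now apply
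\ref{prop:algs}.
\end{proof}

\section{Examples of the commutant theorem}\label{sec:exa}

\begin{Exa}[\textbf{Preordered rings in sets}]
The following rings are admissible, although none falls under \ref{lem:adm}(1).
For $\ZZ[\sqrt2]\subseteq\RR$, take $c$ to be a large power of $\sqrt2-1$. For the
ring of all continuous real functions on $\RR$, use \ref{lem:adm}(3). For a
non-archimedean ordered field, take $c=(1+s)^{-1}$; here (b) holds because, if
$q<0$, then $s=-(|p|+1)/q$ is positive and gives $p+sq<0$.

Neither condition in \ref{def:adm} can simply be dropped. The ring $\ZZ$ satisfies
(b), but its only convex combinations are projections, so every map $\NN\to\NN$
preserves them. The lexicographically ordered ring
$\RR[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ a positive infinitesimal,
satisfies (a). But $x\mapsto1-x\varepsilon$ maps its positive part to itself,
preserves convex combinations, and has a negative coefficient.
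\end{Exa}

\begin{Exa}[\textbf{Convergence spaces}]
In the category of convergence spaces the one-point space is a generator, and the
subspace inclusion $\RR_+\hookrightarrow\RR$ is a strong monomorphism. By
\ref{cor:monads}, the functional distributions on $V$ for the theory of convex
spaces are the continuous $\RR_+$-linear maps $[V,\RR_+]\to\RR_+$ that preserve
$1$. For locally compact Hausdorff $V$, the Riesz theorem identifies these with
Radon probability measures of compact support, as explained in
\cite[5.4, 5.5]{FD}.
\end{Exa}

\begin{Exa}[\textbf{The Cahiers topos}]
Let $\V$ be the Cahiers topos \cite[III.9]{Kock:SDG}. It is generated by the
representable sheaves $y(C)$, where $C=C^\infty(M)\otimes_\RR W$ for a smooth
manifold $M$ and a Weil algebra $W$. The line $R$ has $R(y(C))=C$, and $R_+$ is
the half-line. Explicitly, $s\in C$ lies in $R_+(y(C))$ if and only if $h(s)=0$
for all $h$ in the ideal $I$ of smooth functions $\RR\to\RR$ that vanish on
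$[0,\infty)$.

Write $s=\bar s+\nu$ with $\bar s\in C^\infty(M)$ and $\nu$ nilpotent. Then $h(s)$
is the finite Taylor sum $\sum_k h^{(k)}(\bar s)\nu^k/k!$. The ideal $I$ is closed
under differentiation and contains a function with no negative zero. So $s\geq0$
if and only if $\bar s\geq0$ pointwise. It follows that $C$ is archimedean. Also,
if $s\geq0$ then $1+s$ is a unit plus a nilpotent, and its inverse reduces to the
positive function $1/(1+\bar s)$. Hence $C$ is admissible by \ref{lem:adm}(3).
Every monomorphism in a topos is strong, so \ref{thm:main} applies. The auxiliary
generating class built from closed balls in \cite[10.12]{FD} is not needed.
\end{Exa}

\begin{thebibliography}{99}

\bibitem{BoDay}
F.~Borceux and B.~Day, \emph{Universal algebra in a closed category},
J. Pure Appl. Algebra \textbf{16} (1980), 133--147.

\bibitem{Giry}
M.~Giry, \emph{A categorical approach to probability theory}, Categorical Aspects
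of Topology and Analysis, Lecture Notes in Math. 915, Springer, 1982, 68--85.

\bibitem{GuPu}
S.~Gudder and S.~Pulmannov\'a, \emph{Representation theorem for convex effect
algebras}, Comment. Math. Univ. Carolin. \textbf{39} (1998), 645--659.

\bibitem{Kock:SDG}
A.~Kock, \emph{Synthetic differential geometry}, 2nd ed., Cambridge University
Press, 2006.

\bibitem{Kock:Dist}
A.~Kock, \emph{Commutative monads as a theory of distributions}, Theory Appl.
Categ. \textbf{26} (2012), 97--131.

\bibitem{Enr}
R.~B.~B. Lucyshyn-Wright, \emph{Enriched algebraic theories and monads for a
system of arities}, Theory Appl. Categ. \textbf{31} (2016), 101--137.

\bibitem{FD}
R.~B.~B. Lucyshyn-Wright, \emph{Functional distribution monads in
functional-analytic contexts}, Adv. Math. \textbf{322} (2017); arXiv:1701.08152.

\bibitem{Cmt}
R.~B.~B. Lucyshyn-Wright, \emph{Commutants for enriched algebraic theories and
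monads}, Appl. Categ. Structures \textbf{26} (2018); arXiv:1604.08569.

\bibitem{Cvx}
R.~B.~B. Lucyshyn-Wright, \emph{Convex spaces, affine spaces, and commutants for
algebraic theories}, Appl. Categ. Structures \textbf{26} (2018); arXiv:1603.03351.

\bibitem{BAlg}
R.~B.~B. Lucyshyn-Wright, \emph{Bifold algebras and commutants for enriched
algebraic theories}, Appl. Categ. Structures \textbf{30} (2022); arXiv:2108.03537.

\bibitem{Dual}
R.~B.~B. Lucyshyn-Wright, \emph{Dual adjunctions between enriched algebraic
categories}, preprint, 2026; arXiv:2608.18358.

\bibitem{Swi}
T.~\'Swirszcz, \emph{Monadic functors and convexity}, Bull. Acad. Polon. Sci.
S\'er. Sci. Math. Astronom. Phys. \textbf{22} (1974), 39--42.

\bibitem{Wra}
G.~C. Wraith, \emph{Algebraic theories}, Lecture Notes Series 22, Aarhus
Universitet, 1970.

\end{thebibliography}

\end{document}
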